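\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Apure}{\mathrm{PoA}^{\mathrm{pure}}}
\newcommand{\Acoarse}{\mathrm{PoA}^{\mathrm{coarse}}}

\begin{document}

\title{Tight Welfare Bounds for Competitive Sponsored Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kempe and Lucier's model of competition among $K$ search engines that rank $N$ pages, in which an engine earns $1$ from a satisfied visitor and $\beta\in[0,1]$ from a dissatisfied one. When users choose engines in proportion to their chance of being satisfied, Kempe and Lucier showed that the Price of Anarchy is at most $2$ for generic instances with $\beta=0$, and that it can be $\Omega(K)$ or $\Omega(\sqrt N)$ for larger $\beta$.

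We determine the worst-case Price of Anarchy under this selection rule for all $K$, $N$ and $\beta$, and for every solution concept from pure Nash to coarse correlated equilibrium. The bounds always match up to an absolute constant, and they match up to a factor $1+o(1)$ as $K\to\infty$, except in a narrow critical window. There is a sharp threshold at $\beta=(K-1)/(N+K-1)$. For $K\le N$, the Price of Anarchy is bounded when $\beta$ is below the threshold by any fixed factor, and it is $\Theta(\min\{\beta N,\sqrt{KN}\})$ above the threshold. Its maximum over $\beta$ is exactly $(K+\sqrt{KN})/2$. The constant bound below the threshold extends to a large class of selection rules and needs no genericity assumption.

Once $\beta/(1-\beta)\ge(2K-1)/N$, the same order of welfare loss occurs in instances with a \emph{unique correlated equilibrium}. Slightly below this value, asymmetric pure equilibria exist. These results answer Kempe and Lucier's questions of whether their lower bounds on the Price of Stability survive mixing and correlation, and whether asymmetric equilibria can be excluded.
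\end{abstract}

\section{Introduction}\label{sec:intro}

A search engine that is paid by advertisers has two reasons to return good results: they attract visitors, and they make each visitor more valuable. These two incentives favor different behavior. An engine that mainly wants visitors does well to give every kind of user some chance of success. An engine that mainly wants satisfied visitors does well to pick a segment of the market and serve it reliably. Users benefit from having several engines when the engines serve different segments, so the value of competition depends on which incentive is stronger.

Kempe and Lucier~\cite{KL} formalized this tension and established a dichotomy. If dissatisfied visitors bring no revenue, or if demand is convex in quality, then equilibria achieve half of the optimal user welfare. Otherwise, equilibria can be far from optimal. Their analysis gives no upper bound on the loss in the second case, and it does not locate the boundary between the two cases. It also leaves open whether engines could escape the bad outcomes by randomizing or by following a mediator. In this paper, we address these three issues.

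\subsection{A brief overview of the model}

Each of $K$ engines commits to a distribution over rankings of $N$ pages. A user has a private set of acceptable pages and reads a private number of results. Given the probabilities $q_1,\dots,q_K$ with which the engines would satisfy him, he picks an engine according to a \emph{selection rule}. The chosen engine earns $1$ if she satisfies him and $\beta$ if she does not. Welfare is the probability that the user is satisfied. Our main subject is the \emph{proportional} rule, which picks engine $i$ with probability $q_i/\sum_jq_j$. This is the rule for which the lower bounds of the dichotomy were proved.

Throughout, $K,N\ge2$, and we use the abbreviations
\[
L=\min\{K,N\},\quad M=N-L,\quad \kappa=1-\frac1K,\quad
b=\frac{\beta}{1-\beta}\in[0,\infty],\quad d=K-\beta(N+K-1).
\]
The critical value of $\beta$ will be $\beta_c=\frac{K-1}{N+K-1}$. The conditions $\beta<\beta_c$, $d>1$ and $b<(K-1)/N$ are equivalent.

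\subsection{Our Results}

For $0<a\le1$, let
\[
F(a)=\frac{a}{a^2/L+(1-a)^2/M}.
\]
(When $M=0$, only $a=1$ will occur, and terms with denominator $M$ are omitted.) Define
\begin{equation}\label{eq:Phi}
\Phi=
\begin{cases}
1+\dfrac{L-1}{d} & \text{if }\beta<\beta_c,\\[2ex]
F(\alpha),\quad\text{where }\alpha=\min\Big\{\dfrac{Lb}{K-1},\sqrt{\dfrac LN}\Big\}, & \text{if }\beta\ge\beta_c.
\end{cases}
\end{equation}
Both expressions equal $L$ at $\beta=\beta_c$. Our results are the following.

\begin{enumerate}
\item Under proportional selection, the worst-case Price of Anarchy (PoA) is $\Theta(\Phi)$ for all $K$, $N$ and $\beta$ (Theorem~\ref{thm:main}). The upper bounds hold for coarse correlated equilibria and arbitrary user types. The lower bounds use pure equilibria, and users who want one page and read one result. The two differ by a factor $1+O(1/K)$ above $\beta_c$ and $1+O(1/d)$ below it, and they coincide at $\beta=0$ and $\beta=1$. For $K,N/K\to\infty$, the PoA is asymptotically
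\[
\begin{cases}
1+\frac1{1-c} & \text{if }\beta N/K\to c<1,\\
\beta N & \text{if }(1+\epsilon)K/N\le\beta\ll\sqrt{K/N},\\
\frac12\sqrt{KN} & \text{if }\beta\gg\sqrt{K/N}.
\end{cases}
\]
In particular, it rises from a constant to $K$ as $\beta N/K$ passes $1$.

\item If $b\ge(2K-1)/N$, there is an instance whose \emph{only} correlated equilibrium loses a factor of at least $\Phi/6$ (Theorem~\ref{thm:pos}). In this range, the worst-case Price of Stability (PoS) is therefore $\Theta(\Phi)$ for pure, mixed and correlated equilibria. The underlying condition for uniqueness is nearly best possible (Appendix~\ref{app:asym}).

\item The constant bound below the threshold holds for every \emph{decisive} selection rule (Theorem~\ref{thm:decisive}). This class contains the proportional, Markovian and Majority rules of~\cite{KL}, and all symmetric, convex, non-indifferent rules. At $\beta=0$, we recover the tight bound of $2-1/K$ for these rules, now for coarse correlated equilibria and for all type distributions.
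\end{enumerate}

\subsection{Related Work}

The closest work is that of Kempe and Lucier~\cite{KL}; we know of no later improvement of their bounds. For type distributions in general position and non-indifferent rules, they bound the correlated PoA by $(2K-1-\beta)/(K-\beta)$ if $\beta=0$ or the rule is convex (strictly so when $\beta=1$). Our third result is incomparable with this theorem, which covers more rules at $\beta=0$ and covers all $\beta$ for convex rules. For the proportional rule, they prove that the PoA can be $\Omega(K)$ when $b>2K/N$, and $\Omega(\sqrt N)$ when $K=2$ and $\beta>6/\sqrt N$. Their lower bounds on the PoS are limited to pure equilibria at $\beta=1$. Our bad instances build on theirs: we use their two-level type distributions and invert their formula for symmetric equilibria.

Competition between ranking algorithms was also studied by Immorlica et al.~\cite{duel}, and Dehghani et al.~\cite{DHMS} bounded the welfare loss in that model. Yao et al.~\cite{Yao} and Raghavan~\cite{Rag} bound the PoA in models of competing content producers, whose payoffs differ from those studied here. For deterministic strategies and $\beta=0$, our game is a covering game with equal sharing, where the bound $2-1/K$ is known; see Gairing~\cite{Gairing} and the general frameworks of Vetta~\cite{Vetta} and Roughgarden~\cite{Rough}. Like these works, we test an equilibrium against deviations to the optimal strategies.

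At $\beta=1$, the game is a budgeted lottery contest of the kind analyzed by Friedman~\cite{Fried}. Its equilibrium is the proportionally fair strategy in the sense of Kelly~\cite{Kelly}; the same objective appears in the producer equilibria of Jagadeesan, Garg and Steinhardt~\cite{JGS}. The use of convexity in the \emph{opponents'} strategies is due to Even-Dar, Mansour and Nadav~\cite{EMN}, who introduced socially concave games. See Madmon et al.~\cite{Madmon} for an application to proportional ranking, and Sandomirskiy and Wincelberg~\cite{SW} for uniqueness of coarse correlated equilibria in contests. Our uniqueness argument at $\beta=1$ follows this known pattern. For $\beta<1$, the game is in general not socially concave. There, we follow the approach of Neyman~\cite{Neyman} and Ui~\cite{Ui}, who test a correlated equilibrium against small moves toward a Nash equilibrium. The inequality that we must prove for this purpose is a form of variational stability~\cite{MZ}.

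\section{Models and Concepts}\label{sec:model}

\subsection{The Search Engine Competition Game}

We use the game of~\cite{KL}. A user type $\theta=(S,t)$ consists of a set $S$ of pages and a patience threshold $t$. A permutation $\sigma$ of the $N$ pages \emph{satisfies} $\theta$ if one of its first $t$ pages lies in $S$. Type $\theta$ occurs with probability $\gamma(\theta)$, and we consider only types with $\gamma(\theta)>0$. Types with $S=\emptyset$ or $t=0$ add a constant to each payoff and nothing to the welfare. Deleting them and rescaling $\gamma$ preserves all equilibria and welfare ratios, so we assume that they are absent.

For a function $g$ on types, write $\av g=\sum_\theta\gamma(\theta)g(\theta)$. Operations on such functions, and inequalities between them, are pointwise. Let $\chi_\sigma$ be the indicator of the types satisfied by $\sigma$, and let $\X$ be the convex hull of the $\chi_\sigma$. A \emph{pure strategy} of engine $i$ is a distribution over permutations, which we identify with its vector $q_i\in\X$ of satisfaction probabilities. A selection rule $f$ maps $[0,1]^K$ to distributions over engines, with $f_i$ non-decreasing in coordinate $i$ and non-increasing in the others. At the profile $\vq=(q_1,\dots,q_K)$, the payoffs and the welfare are
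\[
u_i(\vq)=\av{f_i(\vq)\,(\beta+(1-\beta)q_i)},\qquad
W(\vq)=\Big\langle\sum_if_i(\vq)\,q_i\Big\rangle .
\]
We write $Q=\sum_iq_i$, and $\OPT$ for the largest welfare of any profile.

In the \emph{Singleton Game}, each type has the form $(\{n\},1)$, with probability $\gamma_n$. A pure strategy is then a distribution over the page shown first.

\subsection{Equilibria and the Price of Anarchy}

A random profile $\vq$ is a \emph{correlated equilibrium} if
$\E\,u_i(\vq)\ge\E\,u_i(\xi(q_i),\vq_{-i})$
for every engine $i$ and every measurable map $\xi:\X\to\X$. It is a \emph{coarse correlated equilibrium} if this holds for all constant maps $\xi$. Pure and mixed Nash equilibria are correlated equilibria. For a given instance and class of equilibria, the PoA and PoS are the supremum and infimum of $\OPT/\E\,W(\vq)$ over the class.

When a coarse correlated equilibrium is fixed, we write
\[
W=\E\,W(\vq),\qquad
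v=\frac1K\sum_i\E\,u_i(\vq)=\frac{\beta+(1-\beta)W}{K},\qquad
\bar q=\frac{\E\,Q}{K}\in\X,\qquad y=(K-1)\bar q .
\]
Let $Y=Q-q_I$, where $I$ is an independent, uniformly random engine. Thus $Y$ is the competition faced by a random engine, and $\E\,Y=y$.

\subsection{Selection Rules}\label{sec:rules}

\begin{definition}
A selection rule is \emph{decisive} if $f_i(1,\vq_{-i})\ge1/(1+\sum_{j\ne i}q_j)$ for all $i$ and all $\vq_{-i}\in[0,1]^{K-1}$.
\end{definition}

In words, an engine that is certain to satisfy a user gets at least her proportional share of his visits. The proportional rule is decisive. So are the Majority rule and the basic Markovian rule of~\cite{KL}, since they choose uniformly among the engines with $q_j=1$ whenever there is one.

Now let $f$ be any symmetric rule such that each $f_j$ is convex in $q_j$, and $f_j(\vq)=0$ whenever $q_j=0$ and some $q_i=1$. (The last condition is part of non-indifference in~\cite{KL}.) If $q_i=1$ and $j\neq i$, then convexity, symmetry and monotonicity give
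\[
f_j(\vq)\le q_jf_j(1,\vq_{-j})=q_jf_i(1,\vq_{-j})\le q_jf_i(\vq).
\]
Summing over $j\ne i$ shows that $f$ is decisive.

Under the proportional rule, a user with $Q=0$ chooses uniformly. If an engine satisfies a type with probability $x$ and her competitors' probabilities sum to $w$, her payoff from a user of that type is
\begin{equation}\label{eq:phi}
\phi(x,w)=\frac{x(\beta+(1-\beta)x)}{x+w}
=(1-\beta)x+\big(\beta-(1-\beta)w\big)\frac{x}{x+w},
\qquad \phi(0,0)=\frac\beta K .
\end{equation}
This is non-decreasing in $x$. For $x+w>0$, its derivative in $x$ is
\begin{equation}\label{eq:dphi}
\phi'(x,w)=1-\beta+\frac{(\beta-(1-\beta)w)\,w}{(x+w)^2}.
\end{equation}
Two facts follow from~\eqref{eq:phi}; both remain valid at $w=0$.
\begin{description}
\item[(P1)] If $w\le b$, then $\phi(x,w)-(1-\beta)x$ is concave and non-decreasing in $x$.
\item[(P2)] If $w\ge b$, then $\phi(\cdot,w)$ is convex, and $\phi(x,w)\le x\,\phi(1,w)=x/(1+w)\le(1-\beta)x$.
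\end{description}
Thus, an engine prefers to spread her probability over lightly contested types, and to concentrate it when types are heavily contested. If $K-1$ competitors spread evenly over $N$ pages, then $w=(K-1)/N$. This is the source of the threshold $\beta_c$.

\section{Decisive Rules and High Welfare}\label{sec:high}

We begin with a description of the optimum that is used in all of our upper bounds.

\begin{lemma}\label{lem:cover}
Under a decisive rule, the types can be partitioned into sets $O$ and $R$ such that $\gamma(O)=\OPT$, some $L$ permutations together satisfy all types in $O$, and some $M$ permutations together satisfy all types in $R$.
\end{lemma}

\begin{proof}
The welfare of a profile is at most $\av{\max_iq_i}$. This is at most the expected mass of types satisfied by at least one of $K$ permutations drawn independently from the engines' strategies. Conversely, if each engine plays one permutation, decisiveness ensures that a user is satisfied whenever some engine satisfies him. Hence $\OPT$ is the largest mass of types that $K$ permutations can satisfy.

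If $K\ge N$, then $N$ permutations with distinct first pages satisfy every type, and we take $R=\emptyset$. Otherwise, choose an optimal $K$-tuple whose set $A$ of first pages is as large as possible. Suppose that two of its permutations start with the same page. In one of them, move the pages of $A$ to the end, keeping the order of the other pages. Types whose set meets $A$ are still satisfied by the other $K-1$ permutations, and no page outside $A$ has moved down. The tuple thus remains optimal while $A$ grows, a contradiction. So $|A|=K$. Let $O$ be the set of types satisfied by the tuple. Every other type wants a page outside $A$, and is satisfied by any permutation starting with that page. There are $M$ such pages.
\end{proof}

From now on, we write $a=\gamma(O)=\OPT$ and $r=\gamma(R)=1-a$ when analyzing a given instance.

\begin{theorem}\label{thm:decisive}
Suppose that the selection rule is decisive and $d>0$. Then, for every type distribution, every coarse correlated equilibrium satisfies
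\[
\frac{\OPT}{W}\le\frac{(1-\beta)(K+L-1)}{d}=1+\frac{L-1+\beta M}{d}.
\]
\end{theorem}

\begin{proof}
We combine deviations to the permutations of Lemma~\ref{lem:cover} with a deviation to a permutation sampled from the equilibrium itself. The former are profitable on lightly contested types, and the latter on heavily contested ones.

Average over the engines the condition that deviating to the permutation $\sigma$ is not profitable. Decisiveness and Jensen's inequality give
$v\ge\E\av{\chi_\sigma/(1+Y)}\ge\av{\chi_\sigma h}$, where $h=1/(1+y)$.
By linearity, $v\ge\av{xh}$ for all $x\in\X$. Sum this over each of the two families in Lemma~\ref{lem:cover}, and also apply it to $x=\bar q$. Since $yh=1-h$, we obtain
\begin{equation}\label{eq:three}
\av{\one_Oh}\le Lv,\qquad \av{\one_Rh}\le Mv,\qquad \av{1-h}\le(K-1)v .
\end{equation}
Adding the first and third inequalities gives
\begin{equation}\label{eq:aT}
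a+\av{\one_R(1-h)}\le(K+L-1)v .
\end{equation}
Adding all three gives $1\le(N+K-1)v$. Therefore $v>0$ and $(1-\beta)W=Kv-\beta\ge dv$. Together with~\eqref{eq:aT}, this proves the theorem.
\end{proof}

The bound equals $\Phi$ when $\beta=0$, and also when $K\ge N$ and $\beta<\beta_c$.

\subsection{A Sharper Bound for Proportional Selection}

\emph{In the rest of the paper, the selection rule is proportional.} For $x>0$, the function $\phi(x,\cdot)$ is strictly convex. Hence, in a coarse correlated equilibrium, every $x\in\X$ satisfies
\begin{equation}\label{eq:dev}
v\ \ge\ \E\av{\phi(x,Y)}\ \ge\ \av{\frac{x(\beta+(1-\beta)x)}{x+y}},
\end{equation}
where types with $x(\theta)=0$ contribute $0$ on the right. If $M\ge1$, the uniform distribution over the second family in Lemma~\ref{lem:cover} has $x\ge1/M$ on $R$. Consequently,
\begin{equation}\label{eq:spread}
v\ge\Big(\beta+\frac{1-\beta}{M}\Big)\av{\frac{\one_R}{1+My}} .
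\end{equation}
This extra deviation lets us replace the term $\beta M$ in Theorem~\ref{thm:decisive} by $1$.

\begin{theorem}\label{thm:below}
If $\beta<\beta_c$, every coarse correlated equilibrium satisfies $\OPT/W\le1+L/d\le(1+1/K)\,\Phi$ when $K<N$, and $\OPT/W\le\Phi$ when $K\ge N$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:decisive}, we may assume that $K<N$. Then $L=K$, $M\ge1$ and $\beta<1/2$. Put
\[
H=\av{\one_Rh},\qquad T=\av{\one_R(1-h)}=r-H,\qquad \eta=\frac{H}{Mv},\qquad \tau=\frac Tv .
\]
By~\eqref{eq:three}, $\eta\in[0,1]$. The idea is that if $\eta$ is well below $1$, the earlier lower bound on $W$ has slack, whereas if $\eta$ is close to $1$, then $T$ is large and the earlier upper bound on $a$ has slack.

We have $1/(1+My)=h/(h+M(1-h))$, which is convex in $h$. Applying Jensen's inequality on $R$ to~\eqref{eq:spread} gives
$v(H+MT)\ge(\beta+(1-\beta)/M)\,rH$. (This is trivial if $r=0$.) Dividing by $Mv^2$,
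\[
\eta+\tau\ \ge\ \Big(\beta+\frac{1-\beta}M\Big)(M\eta+\tau)\eta\ \ge\ \beta M\eta^2+\beta\tau\eta+(1-\beta)\eta^2 .
\]
Rearranging, and using $\beta\le1/2$,
\[
(\tau+1)(1-\beta\eta)\ \ge\ \beta M\eta^2+(1-\eta)\big(1-(1-\beta)\eta\big)+(1-2\beta)\eta\ \ge\ \beta M\eta^2 .
\]
The function $\eta^2/(1-\beta\eta)$ is convex on $[0,1]$, with value $1/(1-\beta)$ and slope $(2+b)/(1-\beta)$ at $\eta=1$. Bounding it below by this tangent, and writing $e=\beta M(1-\eta)\ge0$, we get
\[
(1-\beta)(\tau+1)\ge\beta M-(2+b)e .
\]
By~\eqref{eq:aT}, $a+T\le(2K-1)v$. Since $d=K-\beta(2K-1+M)$ and $a+T+H=1$, it follows that
\begin{align*}
(1-\beta)\,a/v&\le2K(1-\beta)-\beta M+(2+b)e\ \le\ d+K+(2+b)e,\\
(1-\beta)\,W/v&=K-\beta(a+T+H)/v\ \ge\ K-\beta(2K-1)-\beta M\eta\ =\ d+e .
\end{align*}
Now $d\le K(1-\beta)$ implies $2+b\le1+K/d$, so $a/W\le1+K/d$. Finally, $(d+K)/(d+K-1)\le1+1/K$ because $d>1$.
\end{proof}

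\section{Upper Bounds Above the Threshold}\label{sec:upper}

\subsection{The Worst Case is $\beta=1$}

Let $\pi^*$ be the proportionally fair strategy, that is, the maximizer of $\av{\log x}$ over $\X$. It is unique and strictly positive, since $\X$ contains a strictly positive vector. Its first-order optimality condition is
\begin{equation}\label{eq:fair}
\av{x/\pi^*}\le1\qquad\text{for all }x\in\X .
\end{equation}
The next theorem says that in each instance, no equilibrium for any value of $\beta$ is worse than the equilibrium for $\beta=1$.

\begin{theorem}\label{thm:fair}
For every $\beta\in[0,1]$, every coarse correlated equilibrium satisfies
\[
W\ \ge\ \av{\pi^*}\ \ge\ \frac{a^2}{L}+\frac{r^2}{M}\ \ge\ \frac1N,
\qquad\text{and hence}\qquad
\frac{\OPT}{W}\le F(a)\le\frac{L+\sqrt{LN}}2 .
\]
If $\beta=1$, then almost surely all engines play $\pi^*$.
\end{theorem}

\begin{proof}
Let $s=(\pi^*+y)/K=(1-\kappa)\pi^*+\kappa\bar q$, which lies in $\X$. We apply~\eqref{eq:dev} with $x=\pi^*$, then the inequality $\pi^*/s\ge2-s/\pi^*$, and then~\eqref{eq:fair}:
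\begin{align}
\beta+(1-\beta)W&\ge\beta\av{\pi^*/s}+(1-\beta)\av{(\pi^*)^2/s}\notag\\
&\ge\beta\av{2-s/\pi^*}+(1-\beta)\av{2\pi^*-s}
\ \ge\ \beta+(1-\beta)\av{2\pi^*-s}.\label{eq:chain}
\end{align}
Also, $\sum_iq_i^2/Q\ge Q/K$ whenever $Q>0$, so
\begin{equation}\label{eq:mean}
W\ge\av{\bar q}.
\end{equation}
If $\beta<1$, these inequalities give $W\ge(1+\kappa)\av{\pi^*}-\kappa W$, and thus $W\ge\av{\pi^*}$.

If $\beta=1$, then equality holds throughout~\eqref{eq:chain}, and also in~\eqref{eq:dev}. The former forces $s=\pi^*$, so $\bar q=\pi^*$. By strict convexity, the latter forces $Y=y$ almost surely. Thus $Q-q_i=(K-1)\pi^*$ for all $i$, which means that $q_i=\pi^*$ for all $i$. In particular, $W=\av{\pi^*}$.

Summing~\eqref{eq:fair} over the families of Lemma~\ref{lem:cover} gives $\av{\one_O/\pi^*}\le L$ and $\av{\one_R/\pi^*}\le M$. By the Cauchy--Schwarz inequality, $\av{\one_O\pi^*}\ge a^2/L$, $\av{\one_R\pi^*}\ge r^2/M$, and $a^2/L+r^2/M\ge1/N$.

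It remains to maximize $F$. If $M=0$, then $F(1)=N$, as required. Otherwise,
\begin{equation}\label{eq:F}
\frac1{F(a)}=\frac1M\Big(\frac{Na}{L}-2+\frac1a\Big).
\end{equation}
So $F$ increases up to $a=\sqrt{L/N}$ and decreases afterwards, and its maximum is $(L+\sqrt{LN})/2$.
\end{proof}

\subsection{Intermediate Values of $\beta$}

For $K<N$, Theorem~\ref{thm:fair} can be tight only if $\OPT$ is about $\sqrt{K/N}$. When $\beta$ is much smaller than this, engines will not neglect such popular types, and the bound improves.

\begin{theorem}\label{thm:above}
If $\beta\ge\beta_c$, every coarse correlated equilibrium satisfies $\OPT/W\le\Phi/\kappa^2$.
\end{theorem}

\begin{proof}
If $\alpha=\sqrt{L/N}$, the claim follows from Theorem~\ref{thm:fair}. We may therefore assume that $K<N$, $\beta<1$, and $K/N\le\alpha=b/\kappa<\sqrt{K/N}$. Let $\rho=a/W$. We may also assume that $\rho>F(\alpha)$. Since $F$ increases on $(0,\alpha]$ and $\rho\le F(a)$, it follows that $a>\alpha$ and $\rho>F(K/N)=K$.

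Write $B=b+W$, so that $Kv=B/(1+b)$. By~\eqref{eq:aT}, $W\le a/K\le(2K-1)B/K^2=(1-\kappa^2)B$. Hence
\begin{equation}\label{eq:B}
B\le b/\kappa^2 .
\end{equation}

Next, we bound from below the competition on each of $O$ and $R$. Applying the Cauchy--Schwarz inequality to the first inequality of~\eqref{eq:three} and to~\eqref{eq:spread} yields
\[
Kv\,\big(a+\av{\one_Oy}\big)\ge a^2,\qquad v\,\big(r+M\av{\one_Ry}\big)\ge\beta r^2 .
\]
By~\eqref{eq:mean}, $\av y\le(K-1)W$. Moreover, $r/M\le1/N\le W$, because $a\ge K/N$. Combining these facts,
\[
KW\ \ge\ \av{\one_Oy}+\av{\one_Ry}+\frac rM\ \ge\ \frac{(1+b)a^2}{B}-a+\frac{Kbr^2}{BM}.
\]
Multiply by $B/a$. Since $B\le\kappa\alpha+a/K$, we have $a-B\ge\kappa(a-\alpha)=b(a/\alpha-1)$, and so
\[
\frac{KB}{\rho}\ \ge\ a-B+b\Big(a+\frac{Kr^2}{aM}\Big)\ \ge\ b\Big(\frac a\alpha-1+\frac K{F(a)}\Big).
\]
The last expression is non-decreasing in $a\in[\alpha,1]$. Indeed, by~\eqref{eq:F} and $1/\alpha-1\le M/K$, the derivative of the term in parentheses is
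\[
\frac1\alpha+1-\frac KM\Big(\frac1{a^2}-1\Big)\ \ge\ \Big(\frac1\alpha+1\Big)\Big(1-\frac KM\Big(\frac1\alpha-1\Big)\Big)\ \ge\ 0 .
\]
Therefore $KB/\rho\ge bK/F(\alpha)$, and~\eqref{eq:B} completes the proof.
\end{proof}

For small $K$, the factor $\kappa^{-2}$ is not negligible. The following bound gives the correct leading constant in the interior of the intermediate range, even for two engines.

\begin{proposition}\label{prop:smallK}
If $K\le N$ and $\beta<1$, then for every $\delta\in(0,1)$, every coarse correlated equilibrium satisfies
\[
\frac{\OPT}{W}\le\frac{K-1}{K-\delta}\,bN+\frac K\delta .
\]
\end{proposition}

\begin{proof}
Partition $O$ into sets $O_1,\dots,O_K$ such that some permutation $\sigma_j$ satisfies all of $O_j$. Consider the deviation $x=(1-\delta)\pi^*+\delta\chi_{\sigma_j}$. By Jensen's inequality and~\eqref{eq:fair},
\[
\av{\frac{x}{x+y}}\ge\frac{1}{1+\av{y/\pi^*}/(1-\delta)}\ge\frac{1-\delta}{K-\delta}.
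\]
On $O_j$, we have $x^2/(x+y)\ge x-y\ge\delta-y$. Divide~\eqref{eq:dev} by $1-\beta$, sum over $j$, and use~\eqref{eq:mean} to obtain
\[
b+W\ge\frac{Kb(1-\delta)}{K-\delta}+\delta a-(K-1)W .
\]
This rearranges to $a\le\frac{K-1}{K-\delta}b+KW/\delta$. The claim follows from $W\ge1/N$.
\end{proof}

\section{Pure Equilibria and Low Welfare}\label{sec:lower}

We now construct matching instances of the Singleton Game.

\subsection{Below the Threshold: Specialists and Generalists}

In the first construction, as many engines as possible spread over the unpopular pages, while the others all show the same popular page. At $\beta=0$, it is essentially the tight example of~\cite[Proposition~3.3]{KL}.

\begin{proposition}\label{prop:lowbelow}
If $\beta<\beta_c$, some instance of the Singleton Game has a pure equilibrium with $\OPT/W\ge\frac d{d+1}\Phi$. If $\beta=0$, the ratio equals $\Phi$.
\end{proposition}

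\begin{proof}
Let $n=N-1$, $m=\lceil bn\rceil$ and $s=K-m$. Then $s>K-bn-1>b$, so $s\ge1$. Also, $(1-\beta)s\le(1-\beta)(K-bn)=d$. Thus $g=\max\{1,(1-\beta)s\}$ lies in $[1,d]$.

Give page $1$ weight $g$ and each other page weight $1$; we omit the normalization of these weights. Let $s$ \emph{specialists} show page $1$, and let $m$ \emph{generalists} show a uniformly random other page.

Consider a specialist who deviates to a strategy with probability $x$ on page $1$. On the other pages, she faces competition $m/n\ge b$, so by (P2) she earns at most $(1-\beta)(1-x)$ there. On page $1$, she loses $g\,(\phi(1,s-1)-\phi(x,s-1))$. If $s-1\le b$, this loss is at least $g(1-\beta)(1-x)$ by (P1). If $s-1>b$, it is at least $g(1-x)/s$ by (P2). In both cases, the loss is at least $(1-\beta)(1-x)$, so she does not gain.

Next, consider a generalist who deviates to $(x_1,\dots,x_N)$. On page $1$, she faces competition $s>b$. Since $(1-\beta)(s+1)\ge g$, (P2) shows that she earns at most $(1-\beta)x_1$ there. On the other pages, she faces competition $w=(m-1)/n\le b$. By (P1), $\phi(\cdot,w)$ is concave, with slope $\lambda\ge1-\beta$ at $1/n$. Her payoff is thus at most
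\[
\lambda x_1+\sum_{j>1}\big(\phi(1/n,w)+\lambda(x_j-1/n)\big)=n\,\phi(1/n,w),
\]
which is her current payoff. So the profile is an equilibrium.

We have $\OPT=g+L-1$ and $W\le g+1$. Since $L\ge2$ and $g\le d$, the ratio is at least $(d+L-1)/(d+1)=\frac d{d+1}\Phi$. If $\beta=0$, then $m=0$ and $W=g=K=d$, so the ratio is $\Phi$.
\end{proof}

\subsection{Above the Threshold: Symmetric Equilibria}\label{sec:sym}

For $\beta>0$, put
\[
z=\frac{2K-1}{(K-1)\,b},
\]
and let $\pi$ be the unique maximizer of $\av{\log x+zx}$ over $\X$. It is strictly positive, and $\pi=\pi^*$ when $\beta=1$. For the Singleton Game, it is the candidate symmetric equilibrium of~\cite[Theorem~5.1]{KL}. By~\eqref{eq:dphi}, the marginal payoff when all engines play $\pi$ is
\[
\lambda:=\phi'(\pi,(K-1)\pi)=\frac{\beta\kappa}{K}\Big(\frac1\pi+z\Big).
\]
The optimality condition for $\pi$ is therefore
\begin{equation}\label{eq:foc}
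\av{\lambda\,(x-\pi)}\le0\qquad\text{for all }x\in\X .
\end{equation}

\begin{lemma}\label{lem:sym}
If $\beta>0$ and $(K-1)\pi\le b$, then $(\pi,\dots,\pi)$ is a pure equilibrium.
\end{lemma}

\begin{proof}
By (P1), each engine's payoff against the others is concave in her own strategy. Hence~\eqref{eq:foc} implies that $\pi$ is a best response.
\end{proof}

\begin{proposition}\label{prop:lowabove}
Let $\beta\ge\beta_c$ and $L/N\le\mu\le\alpha$. There is an instance of the Singleton Game in which $\max_n\pi_n=\mu/L$, and $(\pi,\dots,\pi)$ is a pure equilibrium with
\[
\frac{\OPT}{W}\ge\frac{F(\mu)}{1+z\mu/L}.
\]
For $\mu=\alpha$, this bound is at least $\kappa^2\Phi$, and it equals $\Phi$ if $\beta=1$.
\end{proposition}

\begin{proof}
We choose the equilibrium first and then the type distribution. Let $\pi_n=\mu/L$ for $n\le L$, and $\pi_n=(1-\mu)/M\in(0,\mu/L]$ for $n>L$. Set $\gamma_n=C\pi_n/(1+z\pi_n)$, where $C$ is a normalizing constant. Then $\gamma_n(1/\pi_n+z)=C$ for all $n$, so $\pi$ does maximize $\av{\log x+zx}$ over the simplex. Since $\mu/L\le b/(K-1)$, Lemma~\ref{lem:sym} applies. Moreover,
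\[
\OPT\ge L\gamma_1=\frac{C\mu}{1+z\mu/L},\qquad
W=\sum_n\gamma_n\pi_n\le C\Big(\frac{\mu^2}L+\frac{(1-\mu)^2}M\Big).
\]
Finally, $1+z\alpha/L\le1+(2K-1)/(K-1)^2=\kappa^{-2}$, and $z=0$ if $\beta=1$.
\end{proof}

\subsection{The Price of Anarchy}

Fix $K$, $N$ and $\beta$. Let $\Apure$ be the supremum of $\OPT/W$ over pure equilibria of instances of the Singleton Game. Let $\Acoarse$ be the supremum over coarse correlated equilibria of all instances. The worst-case pure, mixed and correlated PoA of either game lies between the two.

\begin{theorem}\label{thm:main}
For all $K,N\ge2$ and $\beta\in[0,1]$, with $\Phi$ as in~\eqref{eq:Phi}, proportional selection satisfies the following.
\begin{enumerate}
\item If $\beta<\beta_c$, then $\ \frac d{d+1}\,\Phi\le\Apure\le\Acoarse\le(1+\frac1K)\,\Phi$.
\item If $\beta\ge\beta_c$, then $\ (1-\frac1K)^2\,\Phi\le\Apure\le\Acoarse\le(1-\frac1K)^{-2}\,\Phi$.
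\item For every $\beta$, $\Acoarse\le(L+\sqrt{LN})/2$. For $\beta\in\{0,1\}$, $\Apure=\Acoarse=\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Theorems~\ref{thm:decisive}, \ref{thm:below}, \ref{thm:fair} and~\ref{thm:above}. The lower bounds are Propositions~\ref{prop:lowbelow} and~\ref{prop:lowabove}.
\end{proof}

On the interval $[L/N,\sqrt{L/N}]$, the denominator of $F$ is non-decreasing and lies between $1/N$ and $2/N$. Hence $\alpha N/2\le\Phi\le\alpha N$ for $\beta\ge\beta_c$. For $K\le N$, this gives $\Phi=\Theta(\min\{\beta N,\sqrt{KN}\})$. With many pages, we also obtain the leading constants.

\begin{corollary}\label{cor:asym}
Let $N/K\to\infty$, where $K$ may be fixed or growing. Both $\Apure$ and $\Acoarse$ are asymptotic to
\begin{enumerate}
\item $1+1/(1-c)$, if $K\to\infty$ and $\beta N/K\to c<1$;
\item $cK$, if $K\to\infty$ and $\beta N/K\to c\in(1,\infty)$;
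\item $(1-1/K)\,\beta N$, if $K/N\ll\beta\ll\sqrt{K/N}$;
\item $\sqrt{KN}/2$, if $\beta\gg\sqrt{K/N}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, $d\sim(1-c)K$. In the second and third cases, $\alpha=b/\kappa\ll\sqrt{K/N}$, so $\Phi\sim\beta N/\kappa$. Theorem~\ref{thm:main} now gives the first two claims and the lower bound in the third. The upper bound in the third is Proposition~\ref{prop:smallK} with $\delta=\sqrt{K/(bN)}$. In the last case, $\alpha=\sqrt{K/N}$ and $z\alpha/K\le3/(b\sqrt{KN})\to0$, so the claim follows from Theorem~\ref{thm:fair} and Proposition~\ref{prop:lowabove}.
\end{proof}

\section{Uniqueness and the Price of Stability}\label{sec:pos}

We next show that a slightly stronger hypothesis than that of Lemma~\ref{lem:sym} excludes all other equilibria, including correlated ones. This holds for arbitrary user types.

\subsection{Uniqueness of Correlated Equilibria}

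The main step is an inequality for a single type.

\begin{lemma}\label{lem:stable}
Let $0<\beta<1$ and $0<p\le b/(2K-1)$. For all numbers $q_1,\dots,q_K\ge0$ with sum $Q>0$,
\[
G:=\sum_i\big(\phi'(q_i,Q-q_i)-\phi'(p,(K-1)p)\big)(p-q_i)\ \ge\ 0,
\]
with equality only if $q_i=p$ for all $i$.
\end{lemma}

\begin{proof}
Let $P=Kp$, $s_i=q_i/Q$, and $\Delta=\sum_is_i^2-1/K\ge0$. By~\eqref{eq:dphi}, $G/(1-\beta)=\sum_i(\psi_i-\psi)(p-q_i)$, where
\[
\psi_i=\frac bQ(1-s_i)-(1-s_i)^2,\qquad \psi=\frac{b\kappa}P-\kappa^2 .
\]
We have $\sum_i(1-s_i)=K\kappa$, $\sum_i(1-s_i)^2=K\kappa^2+\Delta$ and $\sum_is_i(1-s_i)=\kappa-\Delta$. By Jensen's inequality, $\sum_is_i(1-s_i)^2\ge(\kappa-\Delta)^2$. Therefore
\begin{align*}
p\sum_i\psi_i&=b\kappa P/Q-\kappa^2P-p\Delta,\\
\sum_i\psi_iq_i&\le b(\kappa-\Delta)-Q(\kappa-\Delta)^2,\\
\psi\sum_i(p-q_i)&=b\kappa(1-Q/P)-\kappa^2(P-Q).
\end{align*}
Subtracting the last two lines from the first gives
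\[
\frac G{1-\beta}\ \ge\ \frac{b\kappa(Q-P)^2}{PQ}+(b-p)\Delta-2\kappa Q\Delta+Q\Delta^2 .
\]
The hypothesis says that $b-p\ge2\kappa P$. Substituting this and completing the square,
\[
\frac G{1-\beta}\ \ge\ \frac{\big(Q\Delta-\kappa(Q-P)\big)^2}{Q}+\kappa\Big(\frac bP-\kappa\Big)\frac{(Q-P)^2}{Q}.
\]
Since $b/P>\kappa$, the right-hand side is non-negative. It vanishes only if $Q=P$ and $\Delta=0$, that is, only if all $q_i$ equal $p$.
\end{proof}

\begin{theorem}\label{thm:unique}
If $\beta>0$ and $(2K-1)\pi\le b$, then $(\pi,\dots,\pi)$ is the unique correlated equilibrium. If $\beta=1$, it is also the unique coarse correlated equilibrium.
\end{theorem}

\begin{proof}
The profile is an equilibrium by Lemma~\ref{lem:sym}. For $\beta=1$, uniqueness was shown in Theorem~\ref{thm:fair}. So let $\beta<1$, and fix a correlated equilibrium $\vq$. Engine $i$ does not gain by replacing $q_i$ with $(1-\epsilon)q_i+\epsilon\pi$, for any $\epsilon\in(0,1)$. Hence $\sum_i\E\av{D_i^\epsilon}\le0$, where
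\[
D_i^\epsilon=\frac{\phi((1-\epsilon)q_i+\epsilon\pi,\,Q-q_i)-\phi(q_i,\,Q-q_i)}{\epsilon}.
\]

We wish to let $\epsilon\to0$, which requires care because $\phi$ is discontinuous at $(0,0)$. The function $\phi$ is at most $1$, is non-decreasing in its first argument, and satisfies $\phi((1-\epsilon)x,w)\ge(1-\epsilon)^2\phi(x,w)$. So $D_i^\epsilon\ge-2$. On a type with $Q>0$, $D_i^\epsilon$ tends to $\phi'(q_i,Q-q_i)(\pi-q_i)$. On a type with $Q=0$, the numerator is at least $\beta-\beta/K>0$, so $D_i^\epsilon$ tends to $+\infty$. By Fatou's lemma, almost surely $Q>0$ on every type, and
\[
\E\,\Big\langle\sum_i\phi'(q_i,Q-q_i)(\pi-q_i)\Big\rangle\le0 .
\]
By~\eqref{eq:foc}, $\av{\lambda(\pi-q_i)}\ge0$ for all $i$. Subtracting these terms gives $\E\av G\le0$, where $G(\theta)$ is the quantity of Lemma~\ref{lem:stable} with $p=\pi(\theta)$. By that lemma, almost surely $q_i=\pi$ for all $i$.
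\end{proof}

\subsection{Lower Bounds on the Price of Stability}

\begin{theorem}\label{thm:pos}
Suppose that $b\ge(2K-1)/N$. There is an instance of the Singleton Game with a unique correlated equilibrium, which is pure and has $\OPT/W\ge\Phi/6$. If $N/K\to\infty$ and $\beta\gg\sqrt{K/N}$, the ratio is $(1-o(1))\sqrt{KN}/2$.
\end{theorem}

\begin{proof}
Use the instance of Proposition~\ref{prop:lowabove} with
$\mu=\min\{Lb/(2K-1),\sqrt{L/N}\}\in[L/N,\alpha]$.
Then $(2K-1)\pi\le b$, so Theorem~\ref{thm:unique} gives uniqueness. Also, $z\mu/L\le1/(K-1)$, so the ratio is at least $\kappa F(\mu)$. The denominator of $F$ is non-decreasing on $[\mu,\alpha]$, and thus
\[
\kappa F(\mu)\ \ge\ \kappa\,\frac\mu\alpha\,F(\alpha)\ \ge\ \kappa\,\frac{K-1}{2K-1}\,\Phi\ \ge\ \frac\Phi6 .
\]
Under the additional assumptions, eventually $\mu=\alpha=\sqrt{K/N}$, and we conclude as in the last case of Corollary~\ref{cor:asym}.
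\end{proof}

Together with Theorem~\ref{thm:main}, this shows that the worst-case PoS is $\Theta(\Phi)$ whenever $b\ge(2K-1)/N$. For fixed $K$ and any fixed $\beta>0$, the worst-case correlated PoS and the worst-case coarse PoA are both asymptotic to $\sqrt{KN}/2$.

\section{Conclusions and Future Work}

Under proportional selection, the effect of competition on users depends on how the revenue $\beta$ from a dissatisfied visitor compares with the number of engines per page. Below $K/N$, a constant fraction of the optimal welfare is guaranteed. Above it, the worst-case loss grows linearly in $\beta$ until it levels off at $(K+\sqrt{KN})/2$. From about $2K/N$ on, neither mixing nor correlation prevents this loss.

Three questions remain. First, our bounds on the PoA can still differ by a constant factor when $d$ is bounded, or when $K$ is bounded and Corollary~\ref{cor:asym} does not apply. We do not know whether pure and coarse correlated equilibria have exactly the same worst case there. Second, we have not determined the worst-case PoS when $b$ lies between roughly $K/N$ and $2K/N$. Appendix~\ref{app:asym} suggests that it may be much smaller than the PoA in this range, but treats only the uniform distribution. Third, above the threshold our analysis is specific to proportional selection. It would be interesting to have similarly sharp bounds for the Majority rule.

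\appendix

\section{Necessity of the Assumption in Theorem~\ref{thm:unique}}\label{app:asym}

The symmetric equilibrium exists when $(K-1)\pi\le b$, but we proved uniqueness only when $(2K-1)\pi\le b$. The following example shows that asymmetric pure equilibria occur in almost all of this gap.

\begin{example}[Asymmetric equilibria]
Let $K$ divide $N$, and consider the Singleton Game with the uniform distribution, so that $\pi_n=1/N$. Fix an integer $m$ with $1\le m\le K-1$, and suppose that
\[
K\le bN\le(2-1/m)K .
\]
Split the pages into $K$ equal blocks. Let engine $i$ choose uniformly among the pages in blocks $i,\dots,i+m-1$ (modulo $K$). Each page is then shown by $m$ engines, each with probability $x=K/(mN)$, and has $Q=K/N$.

An engine faces competition $w=Q-x$ on her own pages and $Q$ on the others. Both are at most $b$, so her payoff is concave by (P1). Her marginal payoff $\phi'$ is the same on all of her own pages. By~\eqref{eq:dphi}, it exceeds her marginal payoff on any other page by
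\[
\frac{1-\beta}{Q^2}\big((b-w)w-(b-Q)Q\big)=\frac{(1-\beta)\,x\,(2Q-x-b)}{Q^2}\ \ge\ 0 .
\]
Hence the profile is a pure equilibrium. It is asymmetric, and its welfare is $x=\OPT/m$. The symmetric equilibrium also exists, and its welfare is $\OPT/K$.

Taking $m=K-1$, we see that uniqueness fails at $b=\big(2K-1-\frac1{K-1}\big)/N$. Thus, the coefficient $2K-1$ in Theorem~\ref{thm:unique} cannot be lowered by as much as $1/(K-1)$.
\end{example}

\end{document}
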